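\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\e}{\varepsilon}

\title{Small tori and random groups of intermediate rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barr\'e and Pichot on the random groups associated with Cartwright--Steger lattices. One cubic polynomial produces, in each congruence quotient, a flat torus whose area is at most a constant times the square of the logarithm of the volume. It follows that the random group contains $\ZZ^2$ at every density less than 1.
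\end{abstract}

\maketitle

This paper gives a new proof of the main theorem of Barr\'e and Pichot \cite[Theorem 1]{BP}. The argument occupies \S\ref{S-model} to \S\ref{S-further}, and we begin with an outline.

Let $X_3$ be the building of $\PGL_3(\FF_q((y)))$, let $\G_3$ be the Cartwright--Steger lattice, and let $\G_3(I)$ be the congruence subgroup defined by an ideal $I$ of $R=\FF_q[y,1/y,1/(1+y)]$. The quotient $Y=X_3/\G_3(I)$ has a large number $n$ of chambers. Draw $n^\delta$ of them at random and delete their interiors. The random group $\G$ at density $\delta$ is the fundamental group of the remaining complex, and the random space $X$ is its universal cover.

The principal assertion of \cite{BP} is that, for $I=\langle f^s\rangle$ with $f$ irreducible, $\G$ contains $\ZZ^2$ if $\delta<5/8$, and also if $s\geq k$ and $\delta<(7k-3)/(7k+1)$. It is proved there by fixing a periodic flat in $X_3$ and showing that its image in $Y$ is too small to be hit by the draws. This requires the identification of $\G_3/\G_3(I)$ by strong approximation, a study of commuting pairs in $\PGL_3$ over finite local rings, and a discussion of cases according to $s$.

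We keep the idea of a torus which escapes the draws, but let the torus depend on $I$. Put $w=1/y$, let $h\in\FF_q[w]$ generate $I$, and let $\beta$ be a root of
\[
T^3+w(w+1)(1-hT)(1-whT).
\]
Then $1-h\beta$ and $1-wh\beta$ are commuting units, visibly congruent to 1 modulo $I$. They give a torus in $Y$ with $O(\log^2n)$ chambers, and $n^\delta$ draws miss such a torus for every $\delta<1$. Nothing needs to be known about the group $\G_3/\G_3(I)$.

Polynomials of this shape are a classical source of small units, going back to Cassels \cite{Cassels} and to Ankeny, Brauer and Chowla \cite{ABC}; see \cite{ELMV} for small periodic torus orbits in homogeneous dynamics. The closest work on congruence covers that we know is due to Belolipetsky and Weinberger \cite{BW}. They construct tori of polylogarithmic volume in locally symmetric spaces from commuting subgroups of type $A_1$. They note that division algebras of prime degree contain no such subgroups, and they relate the remaining cases to regulators. Our contribution on this point is to choose the polynomial so that its units have the prescribed level and lie in the prescribed division algebra.

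The result is as follows.

\begin{theorem}\label{main}
Let $q$ be a prime power and let $(I_p)$ be nonzero ideals of $R$ such that $\dim_{\FF_q}R/I_p\to\infty$. In the density model of parameter $\delta>0$ over $(X_3,\G_3,\{\G_3(I_p)\})$, the following hold with overwhelming probability.
\begin{enumerate}
\item If $\delta<1$, then $\ZZ^2\inj\G$.
\item If $\delta<1$, then $\G$ acts freely and cocompactly on a CAT(0) complex of dimension 2 with the geodesic extension property. If $\delta<\frac{q-1}q$, then $X$ itself is such a complex.
\item If $\delta>\frac q{q+1}$, then $\G$ surjects onto $\ZZ$, so it does not have property FA.
\item If $\delta<\frac12$ and $q\geq5$, then $\G$ has property T.
\item If $j\geq1$ is an integer, $\delta<\frac j{j+1}$ and $q\geq\max(16,4j)$, then $\G$ has property T and the local rank is at least $2-j/q$ at every vertex of $X$.
\item For all $\delta$ and $q$, the pair $(X,\G)$ has a unique extension into a Euclidean building.
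\end{enumerate}
\end{theorem}

Let us compare this with \cite[Theorem 1]{BP}, where $I_p=\langle f_p^{s_p}\rangle$. The hypothesis on $(I_p)$ is then the standing assumption $\deg f_p^{s_p}\to\infty$ of that paper. Item (1) contains both statements on $\ZZ^2$, and (6) was known for $\delta<1/2$. Given $\delta_0<1$ and $\e>0$, choose $j$ with $j/(j+1)\geq\delta_0$. Then (5) gives property T and local rank $\geq2-\e$ for all $\delta<\delta_0$ and all $q\geq\max(16,4j,j/\e)$. The bounds for geodesic extension and for FA are printed in the arXiv text of \cite{BP} as $\frac{q-1}{q-2}$ and $\frac q{q-1}$. These exceed 1 and appear to be misprints, since the corresponding proposition in the body of that paper has $\frac q{q+1}$ in both places. Items (2) and (3) contain the corrected statements, and Remark \ref{R-literal} deals with the printed ones.

The model is recalled in \S\ref{S-model}, and two counting lemmas are proved in \S\ref{S-prelim}. The torus is constructed in \S\ref{S-torus}. Items (2)--(6) are proved in \S\ref{S-further}. For (2)--(5) we follow the plan of \cite{BP}, with a single quadratic inequality in place of the Cheeger estimates and the explicit diagonalization used there. Item (6) has a direct proof which avoids the extension theorem of \cite{chambers}. No result of \cite{BP} or \cite{chambers} is assumed.

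For $\delta>1$ every chamber is drawn, with probability at least $1-n(1-1/n)^{\lfloor n^\delta\rfloor}\to1$, and $X$ is a tree. The critical densities for containing $\ZZ^2$ and for containing a flat plane are therefore both equal to 1, which answers a question in \cite[\S6]{BP}. Our proof of (1) allows any $o(n/\log^2n)$ draws, and this leaves a finer problem.

\begin{question}
For which numbers of draws between $n/\log^2n$ and $n$ does $\G$ contain $\ZZ^2$ with overwhelming probability?
\end{question}

\tableofcontents

\section{The lattice and the random group}\label{S-model}

Let $k=\FF_q(y)$ and $F=\FF_q((y))$, and let $\phi$ generate the Galois group of $\FF_{q^3}/\FF_q$. Consider the $R$-algebra
\[
\cA=\bigoplus_{i=0}^2(\FF_{q^3}\otimes_{\FF_q} R)\,z^i,\qquad z\xi=\phi(\xi)z\quad(\xi\in\FF_{q^3}),\qquad z^3=1+y,
\]
and put $D=\cA\otimes_Rk$. The Cartwright--Steger lattice $\G_3$ \cite{CS} is the subgroup of $\cA^\times/R^\times$ generated by the conjugates of $1-z^{-1}$ under $\FF_{q^3}^\times$. We call these conjugates the \emph{generators}; each has the form $1-\xi z^{-1}$ with $\xi\in\FF_{q^3}$. We use three facts from the description of $\G_3$ by Lubotzky, Samuels and Vishne \cite{LSV}.

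\begin{itemize}
\item[(F1)] $D$ is a division algebra at the places $y=-1$ and $y=\infty$, and splits at all other places \cite[Prop.~3.1]{LSV}. Thus $D\subset \mathrm M_3(F)$, and $\cA^\times/R^\times$ acts on $X_3$.
\item[(F2)] The index of $\G_3$ in $\cA^\times/R^\times$ is $e=3(q^2+q+1)$ \cite[Props.~3.5, 4.9]{LSV}.
\item[(F3)] $\G_3$ is simply transitive on the vertices of $X_3$. Each neighbour of the standard vertex $o$ is the image of $o$ under a product of at most two generators \cite[Cor.~4.6, Prop.~4.8]{LSV}.
\end{itemize}

Every link of $X_3$ is the incidence graph $L$ of the projective plane over $\FF_q$. It is $(q+1)$-regular, of girth 6 and diameter 3.

For a nonzero ideal $I\subset R$, the normal subgroup $\G_3(I)$ consists of the elements of $\G_3$ having a representative in $1+I\cA$. (The proofs apply equally to the larger subgroup defined by $R+I\cA$.) We write
\[
d=\dim_{\FF_q}R/I,\qquad w=1/y,\qquad \tau=z^{-3}=1/(1+y).
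\]
The ring $R$ is a localization of both $\FF_q[w]$ and $\FF_q[\tau]$, and each of these surjects onto the finite ring $R/I$. So $I\cap\FF_q[w]$ and $I\cap\FF_q[\tau]$ are each generated by a polynomial of degree $d$.

Assume $d\geq3$. By Lemma \ref{L-inj} below, $Y=X_3/\G_3(I)$ is a finite simplicial complex with fundamental group $\G_3(I)$. Let $n$ be its number of chambers.

\begin{definition}[The density model \cite{BP}]
Draw $m=\lfloor n^\delta\rfloor$ chambers of $Y$ uniformly and independently, and let $A$ be the set of chambers drawn. Let $V\subset Y$ be the complement of their interiors, let $X$ be the universal cover of $V$, and let $\G=\pi_1(V)$. An event has \emph{overwhelming probability} if its probability for $I=I_p$ tends to 1 as $p\to\infty$.
\end{definition}

The complex $V$ contains the 1-skeleton of $Y$. Its link at a vertex is $L$ with one edge deleted for each chamber of $A$ at that vertex. We make all chambers equilateral. The links of any subcomplex of $Y$ have girth at least 6, so every such subcomplex is locally CAT(0) \cite[II.5.6]{BH}.

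\section{Preliminary counting}\label{S-prelim}

The first lemma is the usual logarithmic bound for the injectivity radius of a congruence quotient; compare \cite{LM}. Distances are measured in the 1-skeleton.

\begin{lemma}\label{L-inj}
A nontrivial element of $\G_3(I)$ moves every vertex of $X_3$ by at least $3d/2$. If $d\geq3$, then $\G_3(I)$ acts freely, $Y$ is a simplicial complex with links $L$, every closed edge path of length 3 in $Y$ bounds a chamber, and
\[
n\geq q^{\lfloor d/2\rfloor}.
\]
\end{lemma}

\begin{proof}
By normality and (F3) it suffices to consider the vertex $o$. Suppose that $\gamma\in\G_3(I)$ moves $o$ by $r<3d/2$. By (F3), $\gamma$ is represented by a product of at most $2r$ generators, hence by a polynomial in $z^{-1}$ over $\FF_{q^3}$ of degree $<3d$. Use the $R$-basis $\{\zeta z^{-i}\}$ of $\cA$, where $0\leq i\leq 2$ and $\zeta$ runs over a basis of $\FF_{q^3}$ containing 1. The coordinates of our representative are polynomials in $\tau$ of degree $<d$. All of them except the coefficient of 1 belong to $I$, and so vanish. Hence $\gamma=1$.

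For $d\geq3$ the displacement is at least 5. This gives the assertions on the action and on $Y$, because three pairwise adjacent vertices of $X_3$ span a chamber. Finally, put $r=\lfloor d/2\rfloor$. The lattices
\[
\{x\in\FF_q[[y]]^3: x_1\equiv ax_2 \bmod y^r\},\qquad a\in\FF_q[y]/\langle y^r\rangle,
\]
define $q^r$ vertices within distance $r$ of $o$. Their mutual distances are at most $d$, so they remain distinct in $Y$. Since $Y$ has more chambers than vertices, $n\geq q^r$.
\end{proof}

In particular $n\to\infty$. The thresholds in the next lemma are those of \cite[\S5]{BP}.

\begin{lemma}\label{L-draws}
The following hold with overwhelming probability.
\begin{itemize}
\item[(a)] If $j\geq 1$ is an integer and $\delta<\frac j{j+1}$, then no vertex lies in more than $j$ chambers of $A$.
\item[(b)] If $\delta>\frac q{q+1}$, then some edge has all its $q+1$ chambers in $A$.
\end{itemize}
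\end{lemma}

\begin{proof}
(a) There are at most $n$ vertices, each lying in $\kappa=(q+1)(q^2+q+1)$ chambers. The probability that some vertex receives $j+1$ draws is at most
\[
n\,(m\kappa/n)^{j+1}\leq\kappa^{j+1}n^{(j+1)\delta-j}\to0.
\]

(b) There are $3n/(q+1)$ edges, and each shares a chamber with $2(q+1)$ others. So we can select $cn$ edges, with $c>0$ depending only on $q$, no two of which share a chamber. Replace the number $m$ of draws by an independent Poisson variable of mean $m/2$, which exceeds $m$ with probability at most $2/m$. The chambers are now drawn independently of each other, each with probability $\rho=1-\exp(-m/2n)\geq\frac14\min(1,m/n)$. Hence (b) fails with probability at most $2/m+(1-\rho^{q+1})^{cn}$. This tends to 0, since $(q+1)\delta>q$ gives $n\rho^{q+1}\to\infty$.
\end{proof}

\section{Periodic flat planes}\label{S-torus}

We now prove the implication
\[
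\delta<1\ \Rightarrow\ \ZZ^2\inj\G.
\]
It follows from a deterministic statement.

\begin{proposition}\label{P-torus}
There are an apartment $\Pi\subset X_3$ and a subgroup $\Lambda\simeq\ZZ^2$ of $\G_3(I)$, acting freely on $\Pi$ by translations, such that the torus $\Pi/\Lambda$ has at most $6e(3d+3)(3d+5)$ chambers.
\end{proposition}

We use the following form of the Albert--Brauer--Hasse--Noether theorem \cite[\S28 and (32.15)]{Reiner}: a separable cubic extension $K/k$ embeds in $D$ if $K\otimes_k k_\nu$ is a field for every place $\nu$ at which $D$ does not split.

\begin{proof}
Let $h\in I\cap\FF_q[w]$ have degree $d$. Put $c=w(w+1)$ and
\begin{align*}
P(T)&=T^3+c(1-hT)(1-whT)\\
&=T^3+cwh^2\,T^2-c(w+1)h\,T+c.
\end{align*}

\emph{The roots of $P$.} Extend the degree in $w$ to $F=\FF_q((1/w))$, as minus the valuation. The coefficients of $P$ have degrees $0$, $2d+3$, $d+3$, $2$, and the successive differences of this sequence strictly decrease. By the Newton polygon, $P$ has three distinct roots $\beta_1,\beta_2,\beta_3$ in $F$, with
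\begin{equation}\label{E-degrees}
\deg\beta_1=2d+3,\qquad\deg\beta_2=-d,\qquad\deg\beta_3=-d-1.
\end{equation}
Moreover $P$ is an Eisenstein polynomial at $w=0$ and at $w=-1$. These are the two places in (F1), so the field $k[T]/\langle P\rangle$ embeds in $D$. Let $\beta\in D$ be a root of $P$.

\emph{We may assume that $\beta\in\cA$.} The skew polynomial ring $\FF_{q^3}[z]$ has a Euclidean algorithm, and $\cA$ is obtained from it by inverting the central elements $z^3$ and $z^3-1$. So every left ideal of $\cA$ is principal. The left module $M=\cA+\cA\beta+\cA\beta^2$ becomes a left ideal after multiplication by a common denominator in $R$. Hence $M=\cA x$ for some $x\in D^\times$. Since $P$ is monic over $R$ we have $M\beta\subset M$, that is, $x\beta x^{-1}\in\cA$. Replace $\beta$ by this conjugate.

\emph{Two units.} As an element of $\mathrm M_3(F)$, $\beta$ has characteristic polynomial $P$. Thus, for $0\neq a\in R$,
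\[
\det(1-a\beta)=a^3P(1/a)=1+ca(a-h)(a-wh).
\]
The commuting elements
\[
u=1-h\beta,\qquad v=1-wh\beta
\]
therefore have determinant 1. By Cayley--Hamilton they are units of $R[\beta]\subset\cA$, and they lie in $1+I\cA$.

An eigenbasis of $\beta$ defines an apartment $\Pi$, with vertex set $\ZZ^3/\ZZ(1,1,1)$. A diagonal matrix translates $\Pi$ by the vector of degrees of its entries (up to a sign convention). For $u$ and $v$ these vectors are
\[
(3d+3,\ -3d-3,\ 0)\qquad\text{and}\qquad(3d+4,\ 1,\ -3d-5).
\]
Indeed, \eqref{E-degrees} gives the first and third coordinates for $u$ and the first and second for $v$, and the coordinates sum to 0 because the determinants are 1. The two vectors generate a subgroup of index $(3d+3)(3d+5)$ in $\{x\in\ZZ^3:x_1+x_2+x_3=0\}$, as one reads from their last two coordinates. The latter group acts freely on $\Pi$ with 6 orbits of chambers.

So $\langle u,v\rangle\simeq\ZZ^2$ acts freely on $\Pi$ with $6(3d+3)(3d+5)$ orbits of chambers. Let $\Lambda$ be the intersection of its image in $\cA^\times/R^\times$ with $\G_3$. It has index at most $e$ in that image by (F2), and it lies in $\G_3(I)$ because $\langle u,v\rangle\subset1+I\cA$.
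\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
By Proposition \ref{P-torus} and Lemma \ref{L-inj}, the probability that some chamber in the image of $\Pi/\Lambda\to Y$ is drawn is at most
\[
6e(3d+3)(3d+5)\,\frac mn=O\big(d^2q^{-(1-\delta)d/2}\big)\to0.
\]
If none is drawn, then the map factors through $V$. The inclusion $\Lambda\inj\G_3(I)=\pi_1(Y)$ then factors through $\pi_1(V)=\G$, so $\Lambda\to\G$ is injective.
\end{proof}

\begin{remark}
The method of \cite{BP} also shows that, in the density ranges considered there, any \emph{given} copy of $\ZZ^2$ in $\G_3$ virtually survives in $\G$. This is not part of their Theorem 1, and our argument does not address it.
\end{remark}

\section{The remaining properties of the random group}\label{S-further}

We start with the two assertions about free faces. A locally CAT(0) piecewise Euclidean complex with finitely many shapes of cells has the geodesic extension property if and only if it has no free face \cite[II.5.10]{BH}.

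\begin{proof}[Proof of Theorem \ref{main} (2) and (3)]
Collapse free faces of $V$ until none is left. The resulting subcomplex $V'$ has fundamental group $\G$, and its universal cover is CAT(0) with the geodesic extension property. If $\delta<1$, then $\G$ is not free by (1), so $\dim V'=2$. If $\delta<(q-1)/q$, then by Lemma \ref{L-draws} (a) every edge keeps at least two of its $q+1$ chambers, so $V'=V$.

If $\delta>q/(q+1)$, then by Lemma \ref{L-draws} (b) some edge lies in no chamber of $V$. It does not separate $V$, since it belongs to a triangle in the 1-skeleton. Hence $\ZZ$ is a free factor of $\G$, and $\G$ acts on a line without a fixed point.
\end{proof}

\begin{remark}\label{R-literal}
Item (3) includes the printed range $\delta>q/(q-1)$. The printed range $\delta<(q-1)/(q-2)$ cannot be correct for $X$ itself, which is a tree when $\delta>1$. However, the complex $V'$ exists at every density. If any space of dimension 2 with the geodesic extension property is allowed, then for $\delta\geq1$ one can use the universal cover of $V'$ with a round 2-sphere attached at a vertex of $V'$.
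\end{remark}

For property T we use the spectral criterion of \.Zuk \cite{Zuk} and Ballmann--\'Swi\k{a}tkowski \cite{BS}, which descends from Garland's method. It states that a finite connected simplicial 2-complex has a fundamental group with property T if every vertex link is connected and the smallest nonzero eigenvalue of its normalized Laplacian is greater than $1/2$. The exact eigenvalue for one deleted edge is computed in \cite[\S7]{BP}, but an inequality is enough.

\begin{lemma}\label{L-gap}
Let $L'$ be obtained from $L$ by deleting at most $j$ edges. Suppose that $q\geq\max(16,4j)$, or that $j=1$ and $q\geq5$. Then $L'$ is connected, and its smallest nonzero eigenvalue is greater than $1/2$.
\end{lemma}

\begin{proof}
Let $N$ and $N'$ be the line--point incidence matrices of $L$ and $L'$, and let $\val$ denote valency in $L'$, so that $\val\geq q+1-j>0$. The eigenvalues of the Laplacian are $1\pm\sigma$, where $\sigma$ runs over the singular values of $\val^{-1/2}N'\val^{-1/2}$. It suffices to show that the second singular value is less than $1/2$. By the minimax principle, this follows if
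\begin{equation}\label{E-gap}
4\sum_{\ell}\frac{(N'g)(\ell)^2}{\val(\ell)}<\sum_x\val(x)\,g(x)^2
\end{equation}
for all real functions $g$ on the points with $\sum g(x)=0$ and $\sum g(x)^2=1$. Since two points lie on exactly one line, such a function satisfies $\|Ng\|^2=q$.

Suppose that $q\geq\max(16,4j)$. The matrix $N-N'$ has norm at most $\sqrt j$, so $\|N'g\|\leq\sqrt q+\sqrt j\leq\frac32\sqrt q$. Then \eqref{E-gap} follows from $3\sqrt q\leq\frac34q<q+1-j$.

Suppose that $j=1$ and $q\geq5$. If $L'=L$, then \eqref{E-gap} reads $4q<(q+1)^2$. Otherwise let $(x_0,\ell_0)$ be the deleted edge, and write $a=g(x_0)$ and $\sqrt q\,b=(N'g)(\ell_0)$. Then $a^2+b^2\leq1$ by Cauchy--Schwarz. Multiplied by $q+1$, the right side of \eqref{E-gap} is $(q+1)^2-(q+1)a^2$, and the left side is
\[
4\big(q-(a+\sqrt q\,b)^2+(q+1)b^2\big)\leq4q+4a^2+(2q+4)b^2,
\]
where we used $-2\sqrt q\,ab\leq2a^2+qb^2/2$. It remains to observe that, for $q\geq5$,
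\[
(q+5)a^2+(2q+4)b^2\leq2q+4<(q-1)^2.\qedhere
\]
\end{proof}

We recall the local rank from \cite[\S4]{chambers}; see also \cite[\S1.1]{roots}. A \emph{root} in a link is a geodesic path $\alpha$ of length $\pi$ (here, three edges) starting at a vertex of valency $q_\alpha+1>2$. Its rank is $1+N(\alpha)/q_\alpha$, where $N(\alpha)$ counts the other roots with the same endpoints. The local rank is the mean rank of the roots.

\begin{proof}[Proof of Theorem \ref{main} (4) and (5)]
Take $j=1$ in case (4). By Lemma \ref{L-draws} (a), every link of $V$ is $L$ with at most $j$ edges deleted. Lemma \ref{L-gap} and the spectral criterion give property T.

In case (5), the endpoints of a root $\alpha$ are opposite in $L$, because $L$ has girth 6. They are joined in $L$ by $q+1$ edge-disjoint paths of length three, and at most $j$ of these are destroyed. Hence $N(\alpha)\geq q-j$, while $q_\alpha\leq q$. So every root has rank at least $2-j/q$.
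\end{proof}

Finally we turn to rigidity. By \cite[Def.~1.1]{chambers}, an \emph{extension} of $(X,\G)$ into a Euclidean building consists of a simplicial Euclidean building $X'$ of dimension 2, a group $\G'$ acting freely and cocompactly on $X'$, and a simplicial map $X\to X'$ which identifies $V=X/\G$ with the complement of some open chambers in $Y'=X'/\G'$. The pair $(X_3,\G_3(I))$ provides one extension. Uniqueness means that any other is equivariantly isomorphic to it, compatibly with the maps from $X$. By covering theory, it suffices to find an isomorphism $Y'\simeq Y$ which is the identity on $V$. We show that one exists for every set $A$, as soon as $d\geq3$.

\begin{proof}[Proof of Theorem \ref{main} (6)]
The complexes $Y'$, $V$ and $Y$ have the same 1-skeleton. The boundary of a chamber of $Y'$ is a closed edge path of length 3, so it bounds a chamber of $Y$ by Lemma \ref{L-inj}. Distinct chambers of $Y'$ have distinct boundaries, since $X'$ is simplicial. Thus $Y'$ is a subcomplex of $Y$, and its links are spanning subgraphs of $L$.

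In particular these links contain no 4-cycle. This excludes the types $\tilde C_2$ and $\tilde G_2$, in which some links are complete bipartite graphs. So $X'$ has type $\tilde A_2$, and its links have diameter 3. But deleting an edge of $L$ leaves its endpoints at distance at least 5. Hence no chamber of $Y$ is missing from $Y'$, and $Y'=Y$.
\end{proof}

\end{document}
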